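\documentclass[a4paper]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{Optimal Regularity of Polyharmonic Almost Complex Structures}}
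\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system $[J,\Delta^mJ]=0$ for compatible almost complex structures on a compact Riemannian manifold $M^n$. We show that weak solutions are smooth in the critical dimension $n=2m$ for every $m$, which He and Jiang proved for $m=2,3$. More generally, in every dimension, a solution of class $H^s$ with $s>m-\frac12$ is smooth wherever its mean oscillation is small. This range of $s$ is optimal: for $n\geq\max\{4,2m\}$ there are nowhere continuous solutions in $H^{m-1/2}$ with vanishing mean oscillation.
\end{abstract}

\section{Introduction}

Consider a closed Riemannian manifold $(M,g)$ of even dimension $n$, and write $\J_g$ for the set of smooth sections $J$ of $\operatorname{End}(TM)$ with
\begin{equation}\label{eq:constraint}
J^2=-id,\qquad J^*=-J.
\end{equation}
The \emph{$m$-harmonic almost complex structures} of He and Jiang \cite{HJ} (see also \cite{He} for $m=2$) are the critical points in $\J_g$ of
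\[
\mathcal E_m(J)=\int_M|\Delta^{\frac m2}J|^2\,dV .
\]
Here $\Delta$ is the connection Laplacian, and $\Delta^{m/2}$ stands for $\nabla\Delta^{(m-1)/2}$ when $m$ is odd. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
[J,\Delta^mJ]=0.
\end{equation}
The main result of \cite{HJ} says that $W^{m,2}$ solutions are smooth if $n=2m$ and $m\in\{2,3\}$. It is also shown there that H\"older continuous $W^{m,2}$ solutions are smooth for all $n\geq 2m$.

Write $H^s=W^{s,2}$. The left side of \eqref{eq:EL} is a well defined distribution as soon as $J\in H^{m-1/2}$, and this exponent cannot be lowered in general (Proposition \ref{prop:EL} and Remark \ref{rem:below}). This leads to the following definition.

\begin{definition}
Let $H^s(\J_g)$ be the set of $H^s$ sections satisfying \eqref{eq:constraint} almost everywhere. A distributional solution $J\in H^{m-1/2}(\J_g)$ of \eqref{eq:EL} is called \emph{generalized $m$-harmonic}. It is \emph{weakly $m$-harmonic} if moreover $J\in H^m$.
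\end{definition}

For a function $u$ on an open set $U\subset\R^n$, with mean $u_B$ over a ball $B$, we put
\[
[u]_U=\sup_{B\subset U}\fint_B|u-u_B|,\qquad \omega(u,x)=\lim_{r\to0}\,[u]_{B_r(x)} .
\]
We compute $\omega(J,x)$ in normal coordinates at $x$, and write $J\in VMO$ if it vanishes for all $x$. Our results are the following.

\begin{itemize}
\item \textbf{Theorem \ref{thm:eps}}: For all $n,m$ and $s>m-\frac12$ there is $\epsilon_0(n,m,s)>0$ such that a generalized $m$-harmonic $J\in H^s(\J_g)$ is smooth near every point $x$ with $\omega(J,x)<\epsilon_0$. Every H\"older continuous generalized $m$-harmonic $J$ is smooth.

\item \textbf{Theorem \ref{thm:critical}}: For every $m\geq1$, all weakly $m$-harmonic almost complex structures on $(M^{2m},g)$ are smooth.

\item \textbf{Theorem \ref{thm:sharp}}: Fix an even $n\geq4$, $m\geq1$ and $s\geq m-\frac12$. All generalized $m$-harmonic structures of class $H^s$, on all $(M^n,g)$, are smooth if and only if $s\geq\frac n2$. All those of class $H^s\cap VMO$ are smooth if and only if $s>m-\frac12$ or $n<2m$.
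\end{itemize}

For maps, regularity in the critical dimension goes back to H\'elein \cite{Helein} for $m=1$, and to Chang--Wang--Yang \cite{CWY} and Wang \cite{Wang} for $m=2$. Polyharmonic maps on Euclidean domains were treated by Gastel--Scheven \cite{GS}, and for spherical targets by Goldstein--Strzelecki--Zatorska-Goldstein \cite{GSZ}. More general systems on Euclidean domains of dimension $2m$ are studied in \cite{LG,GX}. When $g$ is flat, $J$ is locally a polyharmonic map into $O(n)/U(n/2)$, so that case of Theorem \ref{thm:critical} follows from \cite{GS}.

The closest predecessors of Theorem \ref{thm:eps} that we know concern $m=1$. Almeida \cite{Almeida} studied generalized harmonic maps of infinite energy. Moser \cite{Moser} proved that such a map into a sphere is smooth if it has small BMO seminorm and lies in $W^{1,p}$ with $p$ sufficiently close to $2$. Appolloni--Sharp \cite{AS} proved the BMO criterion for $W^{1,2}$ harmonic maps into homogeneous spaces. Theorem \ref{thm:eps} holds for all orders, dimensions and metrics, and requires neither finite energy, nor stationarity, nor a Morrey bound. Its proof also extends Moser's theorem to all $p>1$, and to order $m$ for all $p>2-\frac1m$ (Corollary \ref{cor:sphere}).

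The restriction $m\leq3$ in \cite{HJ} comes from a special divergence form of the nonlinearity, which we neither use nor prove. Instead we add the differentiated constraint to the equation. In the flat case this gives
\[
[J,\Delta^mJ]+\Delta^m(J^2)=0 .
\]
The linearization at a constant structure $z$ is the elliptic operator $2z\Delta^m$. As with the conservation laws of \cite{Helein,GSZ}, the left side is the divergence of a quadratic expression with $2m-1$ derivatives. We split this expression by Bony's decomposition \cite{Bony} and estimate the dyadic pieces of $J$ in $L^1$. Uniform smallness of dyadic pieces is exploited in a similar spirit for the Navier--Stokes equations in \cite{CS}.

The counterexamples at $s=m-\frac12$ come from an iteration that reduces the error step by step, as in convex integration \cite{DS}. The correction is made by inserting dipoles, an idea taken from \cite{BCL,Riviere}. For $m\geq2$ and $n>2m$ we even obtain continuous nonsmooth solutions. We do not know whether continuous nonsmooth solutions in $H^{m-1/2}$ exist when $m=1$ or $n=2m$.

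Section \ref{sec:prelim} contains three elementary lemmas, and Section \ref{sec:EL} gives a meaning to \eqref{eq:EL} below the energy space. In Section \ref{sec:general} we prove a regularity theorem for a class of quadratic systems, which we apply in Section \ref{sec:reg}. The singular solutions are constructed in Section \ref{sec:singular}, with the dipole estimates deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}

Fix a radial $\varphi\in C_c^\infty(B_2)$ with $\varphi=1$ on $B_1$. Let $S_j$ be the Fourier multiplier on $\R^n$ with symbol $\varphi(2^{-j}\xi)$, and put $u_j=(S_j-S_{j-1})u$. The spectrum of $u_j$, that is, the support of its Fourier transform, lies in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$. We refer to \cite{BCD} for the basic properties of this decomposition.

\begin{lemma}\label{lem:product}
If $|\alpha|+|\beta|\leq d$, then $(u,v)\mapsto\partial^\alpha u\,\partial^\beta v$ extends uniquely to continuous bilinear maps $H^{d/2}\times H^{d/2}\to\mathcal S'$ and $H^{d/2}_{loc}\times H^{d/2}_{loc}\to\mathcal D'$.
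\end{lemma}

\begin{proof}
With $t=\frac d2-|\alpha|$ we have $\partial^\alpha u\in H^t$ and $\partial^\beta v\in H^{-t}$. Multiplication by a test function is bounded on $H^t$, so the claim follows by duality.
\end{proof}

\begin{lemma}\label{lem:freeze}
Let $\Z$ be a compact subset of a Euclidean space, $A=\max_{z\in\Z}|z|$ and $0<\epsilon<1$. Suppose that $|u|\leq A$ on $\R^n$, that $u\in\Z$ a.e.\ in $B_2$, and that $[u]_{B_2}\leq\epsilon$. If $x\in B_1$ and $2^{-j}\leq\epsilon$, there is $z\in\Z$ such that, for all $y\in\R^n$ and $j-5\leq k\leq j$,
\[
|\partial^\alpha S_k(u-z)(y)|\leq C(n,\alpha,A)\,\epsilon\,2^{j|\alpha|}(1+2^j|x-y|)^{n+2}.
\]
\end{lemma}

\begin{proof}
The mean of $u$ over $B_{2^{-j}}(x)$ lies within $\epsilon$ of some $z\in\Z$. The mean of $|u-z|$ over $B_{2^{i-j}}(x)$ is then at most $C\epsilon(i+1)$ for $0\leq i\leq j$, and at most $2A\leq2A\epsilon2^i$ for $i>j$. Hence
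\[
\int2^{jn}(1+2^j|x-w|)^{-n-2}|u(w)-z|\,dw\leq C\epsilon .
\]
The kernel of $\partial^\alpha S_k$ is bounded by $C2^{j(n+|\alpha|)}(1+2^j|y-w|)^{-n-2}$. We conclude by the inequality $1+2^j|x-w|\leq(1+2^j|x-y|)(1+2^j|y-w|)$.
\end{proof}

\begin{lemma}\label{lem:iterate}
Let $\mu\geq0$, and let $x_j\geq0$ be a bounded sequence such that
\[
x_j\leq2^{-4\mu-1}\sup_{k\geq j-4}x_k+O(2^{-\mu j})
\]
for large $j$. Then $x_j=O(2^{-\mu j})$.
\end{lemma}

\begin{proof}
The finite numbers $y_j=2^{\mu j}\sup_{k\geq j}x_k$ satisfy $y_j\leq\frac12y_{j-4}+O(1)$, so they are bounded.
\end{proof}

\section{The Euler--Lagrange equation below the energy space}\label{sec:EL}

\begin{definition}
Let $V,V'$ be Euclidean spaces and $d\geq1$. A \emph{quadratic divergence operator of order $d+1$} on an open set $U\subset\R^n$ is an expression
\begin{equation}\label{eq:Q}
\Q(u)=\sum_{|\gamma|\leq1}\ \sum_{|\alpha|+|\beta|\leq d}\partial^\gamma\big(c_{\alpha\beta\gamma}(x)(\partial^\alpha u,\partial^\beta u)\big),
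\end{equation}
where the $c_{\alpha\beta\gamma}(x):V\times V\to V'$ are bilinear and depend smoothly on $x$.
\end{definition}

By Lemma \ref{lem:product}, $\Q$ has a unique continuous extension $H^{d/2}_{loc}\to\mathcal D'$. Multiplying $\Q$ by a smooth function preserves the form \eqref{eq:Q}.

\begin{proposition}\label{prop:EL}
In local coordinates, $A\mapsto[A,\Delta^mA]$ is a quadratic divergence operator of order $2m$. It therefore extends continuously to sections of class $H^{m-1/2}$. For $J\in H^m(\J_g)$, equation \eqref{eq:EL} is equivalent to the weak formulation of \cite{HJ}:
\begin{equation}\label{eq:weak}
\int_M\big\langle\Delta^{\frac m2}J,\Delta^{\frac m2}[J,T]\big\rangle\,dV=0\quad\text{for all smooth sections }T.
\end{equation}
\end{proposition}

\begin{proof}
In coordinates, $\Delta^m$ differs by an operator of order at most $2m-1$ from the scalar operator
\begin{equation}\label{eq:P}
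P=\sum_{|\alpha|=2m}p_\alpha(x)\partial^\alpha,\qquad\text{where }\sum p_\alpha(x)\xi^\alpha=|\xi|_g^{2m}.
\end{equation}
The difference contributes terms of \eqref{eq:Q} with $\gamma=0$. For $[A,PA]$ we use the telescoping identity
\[
[A,\partial_{i_1}\cdots\partial_{i_{2m}}A]=\sum_{k=1}^{2m}(-1)^{k-1}\partial_{i_k}\big((\partial_{i_1}\cdots\partial_{i_{k-1}}A)(\partial_{i_{k+1}}\cdots\partial_{i_{2m}}A)\big).
\]
This proves the first assertion. If $A$ is smooth and skew, then
\[
\int_M\langle[A,\Delta^mA],T\rangle\,dV=(-1)^{m+1}\int_M\big\langle\Delta^{\frac m2}A,\Delta^{\frac m2}[A,T]\big\rangle\,dV .
\]
Both sides are continuous in $A\in H^m$, which gives the last assertion.
\end{proof}

\section{The regularity of a class of quadratic elliptic systems}\label{sec:general}

The \emph{principal part} $\Q_{x_0}$ of \eqref{eq:Q} consists of the terms with $|\gamma|=1$ and $|\alpha|+|\beta|=d$, with coefficients frozen at $x_0$. For a constant $z\in V$,
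\begin{equation}\label{eq:lin}
\Q_{x_0}(u)=L_z(\partial)u+\Q_{x_0}(u-z),
\end{equation}
where $L_z(\xi):V\to V'$ is linear in $z$ and is a homogeneous polynomial of degree $d+1$ in $\xi$.

\begin{definition}
$\Q$ is \emph{elliptic on} $\Z\subset V$ if $L_z(\xi)$ is injective for all $x_0\in U$, $z\in\Z$ and $\xi\in\R^n\setminus\{0\}$.
\end{definition}

\begin{theorem}\label{thm:general}
Let $\Q$ be elliptic on a compact set $\Z$. Suppose that $u\in H^{d/2}_{loc}(U,V)$ takes values in $\Z$ and that $\Q(u)=0$.
\begin{enumerate}
\item For $s>\frac d2$ and $x_0\in U$ there is $\epsilon_0=\epsilon_0(n,d,s,\Z,\Q_{x_0})>0$ such that, if $u\in H^s_{loc}$ and $\omega(u,x_0)<\epsilon_0$, then $u$ is smooth near $x_0$.
\item If $u$ is H\"older continuous, then $u$ is smooth.
\end{enumerate}
\end{theorem}

We first normalize. Fix an integer $N\geq n+d+1$, and $\epsilon\in(0,1)$ with $\omega(u,x_0)<\epsilon$. Replace $u$ by $\chi(x)u(x_0+rx)$, where $\chi\in C_c^\infty(B_3,[0,1])$ equals $1$ on $B_2$. The rescaled coefficients are $r^{d+1-|\alpha|-|\beta|-|\gamma|}c_{\alpha\beta\gamma}(x_0+rx)$. Thus, for small $r$, the function $u\in H^{d/2}(\R^n)$ satisfies the hypotheses of Lemma \ref{lem:freeze}, and
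\begin{equation}\label{eq:normal}
\Q_{x_0}(u)=\mathcal R(u)+E\quad\text{on }\R^n .
\end{equation}
Here $\mathcal R$ has the form \eqref{eq:Q} with $C_c^\infty$ coefficients bounded by $\epsilon$, and $E$ is a compactly supported distribution which vanishes in $B_2$.

In this section $C$ depends only on $n,d,N,\Z,\Q_{x_0}$. Constants implied by $O(\cdot)$ may also depend on $u,\mathcal R,E$, but not on the frequency or on the point $x\in B_1$.

\subsection{A pointwise estimate}

Put
\[
U_j=\sum_{|\alpha|\leq d}2^{-j|\alpha|}|\partial^\alpha u_j|,\qquad \Phi_j(y)=2^{jn}(1+2^j|y|)^{-N-n-1}.
\]

\begin{lemma}\label{lem:pointwise}
For large $j$ we have, on $B_1$, both $U_j\leq C\epsilon$ and
\begin{equation}\label{eq:pointwise}
U_j\leq C\,\Phi_j*\Big(\epsilon\sum_{|k-j|\leq4}U_k+\sum_{k\geq j-4}2^{d(k-j)}U_k^2\Big)+O(2^{-Nj}).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in B_1$ and $j$, and take $z$ from Lemma \ref{lem:freeze}. Since $u_j=(S_j-S_{j-1})(u-z)$, that lemma gives $U_j(x)\leq C\epsilon$.

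For a multi-index $\delta$ with $|\delta|\leq d$, let $K$ be the kernel of the multiplier
\[
\ii^{-d-1}(\ii2^{-j}\xi)^\delta\big(\varphi(2^{-j}\xi)-\varphi(2^{1-j}\xi)\big)\big(L_z(\xi)^TL_z(\xi)\big)^{-1}L_z(\xi)^T .
\]
By ellipticity and the compactness of $\Z$, we have $K(y)=2^{j(n-d-1)}\widetilde K(2^jy)$ with $\widetilde K$ in a fixed bounded subset of the Schwartz class. By \eqref{eq:lin} and \eqref{eq:normal},
\[
2^{-j|\delta|}\partial^\delta u_j=K*L_z(\partial)u=K*\big(E+\mathcal R(u)-\Q_{x_0}(u-z)\big).
\]
Since $E$ has finite order and vanishes in $B_2$, we have $K*E(x)=O(2^{-Nj})$. The rest, evaluated at $x$, is a finite sum of pairings
\begin{equation}\label{eq:pairing}
\langle\partial^\alpha v\otimes\partial^\beta v,\Theta\rangle,\qquad\Theta(y)=(\partial^\gamma K)(x-y)\,b(y),
\end{equation}
with $|\alpha|+|\beta|\leq d$ and $|\gamma|\leq1$. In each of them, either $v=u-z$ and $b$ is a constant bounded by $C$, or $v=u$ and $b$ is a coefficient of $\mathcal R$.

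In the second case we replace $b$ by $S_{j-3}b$, which is bounded by $C\epsilon$. This changes \eqref{eq:pairing} by $O(2^{-Nj})$, because every $C^k$ norm of $b-S_{j-3}b$ decays faster than any power of $2^{-j}$. In both cases the spectrum of $\Theta$ now lies in $\{2^{j-2}\leq|\xi|\leq2^{j+2}\}$. Moreover, $v^\flat=S_{j-5}v$ satisfies
\begin{equation}\label{eq:Theta}
|\Theta(y)|\leq C2^{-jd}\Phi_j(x-y),\qquad|\Theta(y)||\partial^\mu v^\flat(y)|\leq C\epsilon\,2^{j(|\mu|-d)}\Phi_j(x-y)
\end{equation}
for $|\mu|\leq d$. The factor $\epsilon$ comes from Lemma \ref{lem:freeze} in the first case and from $b$ in the second.

By Lemma \ref{lem:product} we may insert $v=v^\flat+\sum_{k\geq j-4}u_k$ into \eqref{eq:pairing}. We compare the spectrum of each product with that of $\Theta$. The product of two factors $v^\flat$ contributes nothing. A product of $v^\flat$ and $u_k$ contributes only if $k\leq j+4$, and then at most $C\epsilon\,\Phi_j*U_k(x)$ by \eqref{eq:Theta}. A product of $u_k$ and $u_l$ contributes only if $|k-l|\leq8$, and then at most $C2^{d(k-j)}\Phi_j*(U_k^2+U_l^2)(x)$. Summing gives \eqref{eq:pointwise}.
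\end{proof}

\subsection{Decay estimates}

Let $\eta(x)=\max\{1-|x|,0\}$, and put
\[
a_j=\int\eta^NU_j,\qquad b_j=\int\eta^NU_j^2 .
\]

\begin{lemma}\label{lem:decay}
Let $d<t<d+1$, and suppose that $u\in H^{t/2}$ or $u\in C^{0,t-d}$. If $\epsilon$ is sufficiently small, depending only on $t,n,d,N,\Z,\Q_{x_0}$, then $a_j=O(2^{-Nj})$.
\end{lemma}

\begin{proof}
Since $\eta$ is Lipschitz, $\Phi_j*\eta^N\leq C(\eta^N+2^{-Nj})$. Since $u\in L^1\cap H^{d/2}$, both $\sup_k\|U_k\|_{L^1}$ and $\sum_{k\geq1}2^{dk}\|U_k\|_{L^2}^2$ are finite. In particular $a_j$ is bounded. Integrating \eqref{eq:pointwise} against $\eta^N$ gives
\begin{equation}\label{eq:rec}
a_j\leq C\epsilon\sum_{|k-j|\leq4}a_k+C\sum_{k\geq j-4}2^{d(k-j)}b_k+O(2^{-Nj}).
\end{equation}

We claim that $b_k=O(2^{-tk})$. This is clear if $u\in H^{t/2}$. Otherwise, note that the second sum in \eqref{eq:rec} is $O(2^{-dj})$, so that $a_j=O(2^{-dj})$ by Lemma \ref{lem:iterate}. H\"older continuity gives $\|U_k\|_{L^\infty}=O(2^{(d-t)k})$, and the claim follows.

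By the claim, the second sum in \eqref{eq:rec} is $O(2^{-tj})$. Lemma \ref{lem:iterate} then shows that $x_j=2^{tj}a_j$ is bounded. Now $b_k\leq C\epsilon a_k$ for large $k$, by Lemma \ref{lem:pointwise}. Substituting this into \eqref{eq:rec}, we obtain
\[
x_j\leq C\epsilon\sum_{k\geq j-4}2^{(d-t)(k-j)}x_k+O(2^{-(N-t)j}).
\]
The weights are summable because $t>d$. For small $\epsilon$, a last application of Lemma \ref{lem:iterate} gives $x_j=O(2^{-(N-t)j})$.
\end{proof}

\subsection{Higher regularity}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Choose $t\in(d,d+1)$ with $t\leq2s$ in case 1, and with $t-d$ at most the H\"older exponent in case 2. Suppose that $\omega(u,x_0)$ is below the threshold of Lemma \ref{lem:decay}. We have $u_j=S_{j+1}u_j$, and the kernel of $S_{j+1}$ decays rapidly. Hence, for $|\alpha|\leq N-n-1$,
\[
\sup_{B_{1/4}}|\partial^\alpha u_j|\leq C2^{j(n+|\alpha|)}\int_{B_{1/2}}|u_j|+O(2^{-j})=O(2^{-j}).
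\]
So the original solution is of class $C^{N-n-1}$ near $x_0$.

Let $\epsilon_0$ be the threshold for $N=n+d+1$. In either case $u$ is continuous on an open neighborhood of $x_0$, so $\omega(u,\cdot)$ vanishes there. The argument therefore applies at each point of this neighborhood with every $N$, and $u$ is smooth there.
\end{proof}

\section{Regularity for \texorpdfstring{$m$}{m}-harmonic almost complex structures}\label{sec:reg}

\begin{theorem}\label{thm:eps}
Let $m\geq1$, and let $J$ be a generalized $m$-harmonic almost complex structure on $(M^n,g)$.
\begin{enumerate}
\item For every $s>m-\frac12$ there is $\epsilon_0=\epsilon_0(n,m,s)>0$ such that, if $J\in H^s$ near $x_0$ and $\omega(J,x_0)<\epsilon_0$, then $J$ is smooth near $x_0$.
\item If $J$ is H\"older continuous, then $J$ is smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
In a small normal chart at $x_0$, the matrix of $J$ takes values in the compact set
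\[
\Z=\{z\in\R^{n\times n}:z^2=-id,\ |z|\leq2\sqrt n\}.
\]
With $P$ as in \eqref{eq:P}, put $\Q(A)=[A,\Delta^mA]+P(A^2)$. By Proposition \ref{prop:EL} and the Leibniz rule, $\Q$ has the form \eqref{eq:Q} with $d=2m-1$. Its continuous extension satisfies $\Q(J)=0$, because $J^2$ is constant. At every point,
\[
L_z(\xi)v=|\xi|_g^{2m}\big((zv-vz)+(zv+vz)\big)=2|\xi|_g^{2m}zv .
\]
This is injective in $v$, since $z$ is invertible. Finally, the principal part at the center of the chart depends only on $n$ and $m$. Both assertions now follow from Theorem \ref{thm:general}.
\end{proof}

\begin{theorem}\label{thm:critical}
For every $m\geq1$, every weakly $m$-harmonic almost complex structure on $(M^{2m},g)$ is smooth.
\end{theorem}

\begin{proof}
For $n=2m$ we have $H^m\subset W^{1,n}$. By the Poincar\'e inequality, $[J]_{B_r}\leq C\|\partial J\|_{L^n(B_r)}\to0$ as $r\to0$. Apply Theorem \ref{thm:eps} with $s=m$.
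\end{proof}

The same argument applies to maps into spheres.

\begin{corollary}\label{cor:sphere}
Let $U\subset\R^n$ be open, $n\geq2$, and $p>2-\frac1m$. There is $\epsilon_0(n,m,k,p)>0$ such that every $u\in W^{m,p}_{loc}(U,S^k)$ with $u\wedge\Delta^mu=0$ is smooth near each point $x$ with $\omega(u,x)<\epsilon_0$.
\end{corollary}

\begin{proof}
We may assume $p\leq2$. After localization, $\|u_j\|_{L^2}^2\leq C\|u_j\|_{L^p}^p=O(2^{-jmp})$. Thus $u\in H^s_{loc}$ for $m-\frac12<s<\frac{mp}2$. The operator $\Q(u)=(u\wedge\Delta^mu,\Delta^m|u|^2)$ has the form \eqref{eq:Q}, as in Proposition \ref{prop:EL}. Its linearization $L_z(\xi)v=|\xi|^{2m}(z\wedge v,2z\cdot v)$ is injective for $z\in S^k$, so Theorem \ref{thm:general} applies.
\end{proof}

\section{Singular \texorpdfstring{$m$}{m}-harmonic almost complex structures}\label{sec:singular}

\begin{theorem}\label{thm:sharp}
Let $n\geq4$ be even, $m\geq1$ and $s\geq m-\frac12$. Consider generalized $m$-harmonic almost complex structures on all closed Riemannian $n$-manifolds.
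\begin{enumerate}
\item All those of class $H^s$ are smooth if and only if $s\geq\frac n2$.
\item All those of class $H^s\cap VMO$ are smooth if and only if $s>m-\frac12$ or $n<2m$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $s>\frac n2$, which is automatic for $n<2m$, then $J$ is H\"older continuous. If $s=\frac n2$, then $J\in VMO$ \cite{BN}, and $s>m-\frac12$ because $s$ is an integer. So the conditions are sufficient by Theorem \ref{thm:eps}.

If $m-\frac12\leq s<\frac n2$, then $n\geq2m$, and Proposition \ref{prop:CP} below gives necessity in part 1. Theorem \ref{thm:endpoint} below gives necessity in part 2.
\end{proof}

\subsection{An isolated singularity}

\begin{proposition}\label{prop:CP}
For $k\geq\max\{2,m\}$, the space $\mathbb{CP}^k$ with the Fubini--Study metric carries a discontinuous generalized $m$-harmonic structure which lies in $H^s$ for all $s<k$.
\end{proposition}

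\begin{proof}
Let $I$ be the standard complex structure and $o$ the origin of an affine chart $\mathbb C^k$. For $x\neq o$, let $\Pi(x)$ be the orthogonal projection onto the tangent space of the projective line through $o$ and $x$. Then $J=I(id-2\Pi)$ satisfies \eqref{eq:constraint}, is smooth away from $o$, and is $U(k)$-invariant. In the chart, $\Pi(x)$ is the Euclidean projection onto $\mathbb Cx$. So $J$ is nonconstant and homogeneous of degree zero there, and $J\in H^s$ for $s<k$.

Let $x\in\mathbb C^k\setminus\{0\}$. The skew endomorphism $\Delta^mJ(x)$ commutes with the element $h=\Pi+I(id-\Pi)$ of the stabilizer of $x$, and hence with $h^2=2\Pi-id$. Thus it preserves $\mathbb Cx$ and its orthogonal complement. It commutes with $I=h$ on the complement, and it is a multiple of $I$ on the real plane $\mathbb Cx$. So it commutes with $J(x)$. It follows that the distribution $D=[J,\Delta^mJ]$ is supported at $o$.

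Near $o$ we have $\partial^\alpha J\in L^{(2m-1)/|\alpha|}$ for $1\leq|\alpha|\leq2m-1$. By mollification, the products in \eqref{eq:Q} are therefore the pointwise ones, and they are $O(|x|^{1-2m})$. If a test function $\phi$ vanishes at $o$, cutting it off to $B_r$ gives $\langle D,\phi\rangle=O(r^{2k+1-2m})\to0$. Hence $D=A\delta_o$, where $A$ is skew and commutes with $U(k)$. This means $A\in\R I$. Complex conjugation is an isometry taking $J$ to $-J$, so it preserves $D$. It also takes $I$ to $-I$, and therefore $A=0$.
\end{proof}

\subsection{The endpoint \texorpdfstring{$s=m-\frac12$}{s=m-1/2}}

\begin{theorem}\label{thm:endpoint}
Let $m\geq1$, and let $n\geq\max\{4,2m\}$ be even. The flat torus $\T^n=\R^n/\mathbb Z^n$ carries a generalized $m$-harmonic structure which lies in $VMO$ and is nowhere continuous, even after modification on a null set. If $m\geq2$ and $n>2m$, it also carries one which is continuous but not smooth.
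\end{theorem}

From now on $d=2m-1$, and subscripts no longer denote dyadic pieces. Let $\nu$ be the north pole of $S^2\subset\R^3$. For $m=1$ put $\Sp=S^2$ and $\mathbb E=\R^3$. For $m\geq2$ let $\Sp$ be the equator, identified with the unit circle in $\mathbb C$, and put $\mathbb E=\R\nu\cong\R$. For $u:\T^n\to\Sp$ we consider the $\mathbb E$-valued quantity
\begin{equation}\label{eq:f}
f(u)=u\times\Delta^mu=\dv\sum_{k=0}^{m-1}\Delta^ku\times\nabla\Delta^{m-1-k}u .
\end{equation}
Let $I_1,I_2,I_3$ be the quaternionic structures of $\R^4$, and let $J_0$ be a constant compatible structure on $\R^{n-4}$. Then $J=(\sum u^iI_i)\oplus J_0$ satisfies \eqref{eq:constraint}, and
\[
[J,\Delta^mJ]=\Big(2\sum f(u)^iI_i\Big)\oplus0 .
\]
So we must construct suitable maps $u\in H^{d/2}(\T^n,\Sp)$ with $f(u)=0$.

We write $[u]$ for the supremum of the mean oscillations over balls of radius at most $\frac14$. For $\mathbb E$-valued measures of total mass zero we use the norm
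\[
\|f\|_*=\sup\{\langle f,\phi\rangle:\ \phi:\T^n\to\mathbb E\text{ is $1$-Lipschitz}\}.
\]

\begin{lemma}\label{lem:capacity}
Let $\Sigma\subset\T^n$ be a point or, if $n>2m$, a segment of length at most $\frac14$. Let $u:\T^n\to\Sp$ be smooth, and let $h(t,x)$, $0\leq t\leq1$, be a smooth $\Sp$-valued homotopy defined for $x$ near $\Sigma$, with $h(0,\cdot)=u$. There are cutoff functions $\chi_r$, equal to $1$ near $\Sigma$ and with supports shrinking to $\Sigma$ as $r\to0$, such that the maps $u_r(x)=h(\chi_r(x),x)$, extended by $u$, satisfy
\[
\|u_r-u\|_{H^m}+[u_r-u]+\|f(u_r)-f(u)\|_*\to0 .
\]
\end{lemma}

\begin{proof}
Let $\varrho$ be a regularized distance to $\Sigma$: it is comparable to the distance, and $|\nabla^k\varrho|\leq C_k\varrho^{1-k}$. Put $\chi_r=\chi(\log\varrho/\log r)$, where $\chi:\R\to[0,1]$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Then
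\[
|\nabla^k(u_r-u)|\leq C\,1_{\{\varrho\leq r\}}+C|\log r|^{-1}\varrho^{-k}1_{\{r^2\leq\varrho\leq r\}},\qquad 0\leq k\leq d.
\]
Since $\Sigma$ has codimension at least $2m$, this gives convergence in $H^m$. The fields under the divergence in \eqref{eq:f} differ by at most $C\varrho^{-d}1_{\{\varrho\leq r\}}$, which tends to zero in $L^1$. Finally, $t\fint_B\varrho^{-1}\leq C$ on every ball $B$ of radius $t\leq\frac14$. So $[u_r-u]\leq C(r+|\log r|^{-1})$ by the Poincar\'e inequality.
\end{proof}

The next proposition says that a small oscillation can cancel a definite fraction of a dipole. It is proved in the Appendix.

\begin{proposition}\label{prop:dipole}
For every $a\in(0,1)$ there are $\tau>0$, $\kappa\in(0,1)$ and $\Lambda\geq1$, depending only on $a,m,n$, with the following property. Let $u:\T^n\to\Sp$ be smooth, let $[p,q]$ be a segment of length $\ell\in(0,\frac14]$, and let $c\in\mathbb E$ with $0<|c|<\tau$. Given any neighborhood of $[p,q]$, there is a smooth $u':\T^n\to\Sp$, equal to $u$ outside it, such that
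\begin{gather*}
[u'-u]\leq3a,\qquad\|u'-u\|_{H^{d/2}}^2\leq\Lambda|c|\ell,\\
\|f(u')-f(u)+c(\delta_p-\delta_q)\|_*\leq(1-\kappa)|c|\ell .
\end{gather*}
If $m\geq2$, then $u'=ue^{\ii w}$ with $w$ smooth, supported in that neighborhood, and $|w|\leq a$.
\end{proposition}

\begin{lemma}\label{lem:step}
Let $a,\kappa,\Lambda$ be as above, and let $u:\T^n\to\Sp$ be smooth with $\|f(u)\|_*<\mu$. For every $\eta>0$ there is a smooth $u':\T^n\to\Sp$ with
\[
\|f(u')\|_*<(1-\kappa)\mu,\quad\|u'-u\|^2_{H^{d/2}}<\Lambda\mu,\quad[u'-u]<4a,\quad|\{u'\neq u\}|<\eta .
\]
\end{lemma}

\begin{proof}
For a finitely supported measure of total mass zero, consider the infimum of $\sum|c_i|\operatorname{dist}(p_i,q_i)$ over its representations $\sum c_i(\delta_{p_i}-\delta_{q_i})$. The linear functionals dominated by this infimum are exactly those given by $1$-Lipschitz maps. By the Hahn--Banach theorem, it equals $\|\cdot\|_*$.

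Fix $\mu'$ with $\|f(u)\|_*<\mu'<\mu$. Approximating $f(u)$ by finitely supported measures, we find finitely many segments $[p_i,q_i]$ of lengths $\ell_i$, and weights $c_i$, such that
\begin{equation}\label{eq:approx}
\sum|c_i|\ell_i<\mu',\qquad\Big\|f(u)-\sum c_i(\delta_{p_i}-\delta_{q_i})\Big\|_*<(1-\kappa)(\mu-\mu').
\end{equation}
By subdividing segments and weights we arrange that $\ell_i\leq\frac14$ and $|c_i|<\tau$. Since $n\geq3$, small translations make the segments disjoint.

Apply Proposition \ref{prop:dipole} in disjoint neighborhoods of the segments. The first inequality follows from \eqref{eq:approx}, because $f$ is local. Now let the neighborhoods shrink, which gives the last inequality. The individual increments tend to zero in $L^1$, and their supports stay a fixed distance apart. Their mutual $H^{d/2}$ inner products tend to zero, since the kernel of $(1-\Delta)^{d/2}$ is smooth off the diagonal. This gives the second inequality. Finally, a ball of radius below a fixed $r_0>0$ meets at most one support, while on larger balls the mean of $|u'-u|$ tends to zero uniformly. This gives the third.
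\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoint}]
Start with a smooth $u_0$ and $\mu_0>\|f(u_0)\|_*$. We shall apply Lemma \ref{lem:step} repeatedly, with parameters $a_k,\eta_k$ and with $\mu_{k+1}=(1-\kappa(a_k))\mu_k$.

The $a_k$ are fixed in advance. We group the steps into finite stages $j=1,2,\dots$ and take $a_k=2^{-j}$ in stage $j$. Stage $j$ is continued until $\mu_k$ is so small that
\[
\sum_{l\geq0}\big(\Lambda(a)(1-\kappa(a))^l\mu_k\big)^{1/2}\leq2^{-j}\quad\text{for }a=2^{-j-1}.
\]
Then $\sum_k(\Lambda(a_k)\mu_k)^{1/2}<\infty$ and $\mu_k\to0$. For any choice of the $\eta_k$, the maps $u_k$ therefore converge in $H^{d/2}$ to an $\Sp$-valued map $u$. By Lemma \ref{lem:product}, $f(u)=0$.

\medskip\noindent\textbf{A nowhere continuous solution.}
Fix $z\in\Sp$. Let $(D_k,z_k)$ enumerate all pairs consisting of a ball with rational center and radius and a point of $\{z,-z\}$. At the end of step $k$, use Lemma \ref{lem:capacity} to make $u_{k+1}=z_k$ on some ball $O_k\subset D_k$, keeping the strict inequalities of Lemma \ref{lem:step}. Before step $k$, choose $r_k<r_{k-1}/2$ (with $r_{-1}=\frac14$) and $\eta_k$ so that
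\[
r_k\|\nabla u_k\|_{L^\infty}\leq a_k,\qquad\eta_k\leq2^{-k-1}\min\{r_k^n,|O_0|,\dots,|O_{k-1}|\}.
\]
Then $u=z_k$ on at least half of $O_k$. So in every ball $u$ takes both values $\pm z$ on sets of positive measure. On the other hand, if $B$ has radius in $[r_{k+1},r_k]$, then
\[
\fint_B|u-u_B|\leq2a_k+[u_{k+1}-u_k]+2\fint_B|u-u_{k+1}|\leq6a_k+C2^{-k}.
\]
Hence $u\in VMO$.

\medskip\noindent\textbf{A continuous solution.}
Let $m\geq2$ and $n>2m$, and omit the modifications on the balls $O_k$. Take $u_0=e^{\ii\theta_0}$ with $f(u_0)\not\equiv0$; a small multiple of $\sin2\pi x_1$ will do for $\theta_0$. We write $u_k=e^{\ii\theta_k}$, and let $\theta^{(j)}$ be the phase at the start of stage $j$.

In each step of stage $j$, once the segments are chosen, apply Lemma \ref{lem:capacity} to them with $h(t,\cdot)=\exp\big(\ii(1-t)\theta_k+\ii t\theta^{(j)}\big)$. This makes the phase equal to $\theta^{(j)}$ near the segments. The change can be taken so small that \eqref{eq:approx} and the conclusions of Lemma \ref{lem:step} are unaffected. Then apply Proposition \ref{prop:dipole} inside the set where the phase equals $\theta^{(j)}$. By induction, $|\theta_{k+1}-\theta^{(j)}|\leq2^{-j}$ for every step $k$ of stage $j$. So the $\theta_k$ converge uniformly, and $u$ is continuous.

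Choose $\sum\eta_k<|\{f(u_0)\neq0\}|$. If $u$ were smooth, all its derivatives would agree with those of $u_0$ almost everywhere on $\{u=u_0\}$. This would contradict $f(u)=0$.
\end{proof}

\begin{remark}\label{rem:below}
The bound for $\|u-u_0\|_{H^{d/2}}$ does not depend on the $\eta_k$. Letting $\sum\eta_k\to0$, we see that every smooth $u_0:\T^n\to\Sp$ is a limit of solutions in $H^s$ for all $s<m-\frac12$. Thus, for $n\geq\max\{4,2m\}$, the map $J\mapsto[J,\Delta^mJ]$ on $\T^n$ has no continuous extension to $H^s(\J_g)$ for such $s$.
\end{remark}

\section{Appendix}

We prove Proposition \ref{prop:dipole}. Choose Euclidean coordinates $x=(x_1,x')$ near the segment in which $p=0$ and $q=\ell e_1$. For the box $P_r=(0,\ell)\times(0,r)^{n-1}$ we have
\begin{equation}\label{eq:box}
\big\|c(\delta_p-\delta_q)-\partial_1(c\,r^{1-n}1_{P_r})\big\|_*=O(r).
\end{equation}

\subsection{The case \texorpdfstring{$m=1$}{m=1}}

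After rotating the target, $c=-|c|\nu$. A convex neighborhood of the segment is contractible. By Lemma \ref{lem:capacity} we may therefore assume, at an arbitrarily small cost in all three estimates, that $u=\nu$ near the segment.

Let $r$ be small and $\lambda=|c|r^{1-n}$. Choose $\vartheta\in C_c^\infty(P_r,[0,a])$ with $|\nabla\vartheta|\leq C/r$ and with $\vartheta=a$ on at least half of $P_r$. In $P_r$ we replace $u$ by
\[
u'=(\sin\vartheta\cos\lambda x_1,\ \sin\vartheta\sin\lambda x_1,\ \cos\vartheta).
\]
Then $|u'-u|\leq a$, and
\[
\|u'-u\|_{H^{1/2}}^2\leq\|u'-u\|_{L^2}\|u'-u\|_{H^1}\leq C(\lambda+r^{-1})|P_r|\leq C|c|\ell .
\]
In $P_r$ we have $u'\times\nabla u'=\lambda(\nu-u'\cos\vartheta)\otimes e_1+O(|\nabla\vartheta|)$. By \eqref{eq:box}, the term $\lambda\nu\otimes e_1$ cancels the dipole up to $O(r)$. Hence
\[
\|f(u')-f(u)+c(\delta_p-\delta_q)\|_*\leq\lambda\int_{P_r}\cos\vartheta+O(r)\leq\frac{1+\cos a}2|c|\ell+O(r).
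\]
So we can take $\kappa=(1-\cos a)/4$ and $\tau=1$.

\subsection{The case \texorpdfstring{$m\geq2$}{m>=2}: a cubic gain}

For a real function $\theta$ put $F(\theta)=f(e^{\ii\theta})$. By \eqref{eq:f}, $F(\theta)=\dv\Omega(\theta)$, where
\[
\Omega(\theta)=\im\sum_{k=0}^{m-1}\Delta^ke^{-\ii\theta}\,\nabla\Delta^{m-1-k}e^{\ii\theta}=\nabla\Delta^{m-1}\theta+\N(\theta).
\]
Since $\Omega$ is odd in $\theta$, the remainder $\N$ is a linear combination of products $\prod\partial^{\alpha_i}\theta$ with at least three factors, $|\alpha_i|\geq1$ and $\sum|\alpha_i|=d$. Put $\tn\theta_D=\sum_{k=1}^d\|\nabla^k\theta\|_{L^{d/k}(D)}$, omitting $D$ when it is the whole domain. By H\"older's inequality, $\N$ is continuous from this seminorm to $L^1$, and
\begin{equation}\label{eq:add}
\|\N(\theta+w)-\N(\theta)-\N(w)\|_{L^1}\leq C\tn\theta_{\supp w}\big(1+\tn\theta_{\supp w}+\tn w\big)^{d-1}.
\end{equation}

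It suffices to find a sequence of smooth functions $w$, with supports shrinking to the segment, such that $|w|\leq a$, $\tn w$ is bounded, and
\begin{equation}\label{eq:goal}
\limsup\|w\|_{H^{d/2}}^2\leq C_ac\ell,\qquad\limsup\|F(w)+c(\delta_p-\delta_q)\|_*\leq(1-2\kappa)c\ell .
\end{equation}
Here $c>0$, after exchanging $p$ and $q$ if necessary, and $C_a$ depends only on $a,m,n$.

To see this, put $u'=ue^{\ii w}$ and write $u=e^{\ii\theta}$ near the segment. By \eqref{eq:add}, $\|f(u')-f(u)-F(w)\|_*\to0$. The function $v=e^{\ii w}-1$ satisfies $\|v\|_{H^{d/2}}\leq C\|w\|_{H^{d/2}}$, by the composition estimate for $|w|\leq1$ \cite[Section 2.8]{BCD}. The commutator of $(1-\Delta)^{d/4}$ with multiplication by $u$ has order $\frac d2-1$, and $|u|=1$. Thus
\[
\|u'-u\|_{H^{d/2}}=\|uv\|_{H^{d/2}}\leq\|v\|_{H^{d/2}}+C_u\|v\|_{H^{d/2-1}} .
\]
The last term tends to zero by interpolation, since $v\to0$ in $L^2$. So \eqref{eq:goal} implies the proposition.

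\begin{lemma}\label{lem:block}
Let $Q=(-\frac12,\frac12)^n$. There are $\psi,\sigma\in C_c^\infty(Q)$, with $\|\psi\|_{L^\infty}+\|\sigma\|_{L^\infty}$ arbitrarily small, such that
\[
F(\psi)=\partial_1\sigma,\qquad\int\sigma=\int\Omega_1(\psi)<0 .
\]
\end{lemma}

\begin{proof}
Let $\psi=t\psi_0$, where $\psi_0\in C_c^\infty(Q)$ is odd in $x_1$. Then $F(\psi)$ is odd in $x_1$, so its primitive $\sigma$ in $x_1$ belongs to $C_c^\infty(Q)$. Clearly $\sigma=O(|t|)$. Integrating by parts,
\[
\int\sigma=\int\Omega_1(\psi)=2m\int(\cos\psi-1)\,\partial_1\Delta^{m-1}\sin\psi=-mt^3\int\psi_0^2\,\partial_1\Delta^{m-1}\psi_0+O(|t|^5).
\]
The sign of $t$ is free, so it is enough to make the last integral nonzero. For $g(y)=\sin y+\sin2y$, the mean of $g^2g^{(d)}$ is $(-1)^{m-1}(1-4^{m-1})/2\neq0$. Hence $\psi_0=\chi(x)g(\lambda x_1)$ works for large $\lambda$, where $\chi\in C_c^\infty(Q)$ is nonnegative, nonzero and even in $x_1$.
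\end{proof}

We fix such $\psi,\sigma$, small in terms of $a$, and set
\[
\gamma=-\int\sigma,\qquad\tau=2\|\sigma\|_{L^\infty},\qquad\kappa=\frac\gamma{128\tau}.
\]

\subsection{The case \texorpdfstring{$m\geq2$, $n>2m$}{m>=2, n>2m}}

Define $t$ by $t^{-d}\|\sigma\|_{L^\infty}=cr^{1-n}$. Since $n-1>d$, we have $t/r\to0$ as $r\to0$. Pack $P_r$ with $(1+o(1))|P_r|t^{-n}$ disjoint cubes $y_i+tQ$, and put $w(x)=\sum_i\psi((x-y_i)/t)$. Both $\|w\|^2_{H^{d/2}}$ and $\int|\nabla^kw|^{d/k}$, $1\leq k\leq d$, are at most $C_at^{-d}|P_r|\leq C_ac\ell$.

By \eqref{eq:box}, up to an error $O(r)$, the measure $F(w)+c(\delta_p-\delta_q)$ is the $x_1$-derivative of
\[
cr^{1-n}1_{P_r}+t^{-d}\sum_i\sigma\big((x-y_i)/t\big).
\]
This function is nonnegative, and its integral is $(1-2\gamma/\tau+o(1))c\ell$. This proves \eqref{eq:goal}.

\subsection{The case \texorpdfstring{$m\geq2$, $n=2m$}{m>=2, n=2m}}

Now $x'\in\R^d$. To absorb the negative part of $\sigma$ in a copy of $\psi$ we use a flux of size $\tau$, whatever the scale of the copy, whereas the dipole carries only $c<\tau$. We therefore first redistribute the flux along the segment. For this we use covering maps, a known source of inner functions with small Bloch seminorm; compare \cite{AAN}.

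\begin{lemma}\label{lem:inner}
Let $0<c<\tau$ and $0<\epsilon<1$. There is a function $H(\zeta)=c+\sum_{k\geq1}h_k\zeta^k$, holomorphic near the closed unit disc, such that
\[
|H-2\tau|\leq2\tau,\qquad(1-|\zeta|)|H'(\zeta)|\leq\epsilon\quad(|\zeta|\leq1),\qquad\sum|h_k|^2\leq4\tau c .
\]
Moreover, $\rho(x_1)=\re H(e^{2\pi\ii x_1})$ satisfies $|\{x_1\in\T:\rho(x_1)>\tau\}|\geq c/(32\tau)$.
\end{lemma}

\begin{proof}
From the disc $\{|z-2\tau|<2\tau\}$ remove finitely many points, different from $c$, so that the remaining domain $D$ contains no disc of radius $\epsilon'$. Let $H_0$ be a universal covering of $D$ by the unit disc with $H_0(0)=c$. By Bloch's theorem, $(1-|\zeta|)|H_0'(\zeta)|\leq C\epsilon'$, which is at most $\epsilon$ for small $\epsilon'$.

The radial limits of $H_0$ exist almost everywhere, and they lie in $\partial D$ by path lifting. By the Riesz uniqueness theorem, each removed point is a radial limit only on a null set. Hence $|H_0|^2=4\tau\rho_0$ almost everywhere on the circle, where $\rho_0=\re H_0$. With normalized measure on the circle, $\int\rho_0=c$ and $\int H_0^2=c^2$. Therefore $\int|H_0|^2=4\tau c$, and
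\[
2\tau c\leq\tfrac12\int|H_0|^2+\tfrac12\re\int H_0^2=\int\rho_0^2\leq\tau c+16\tau^2|\{\rho_0>\tau\}| .
\]
By Fatou's lemma, $H(\zeta)=H_0(r\zeta)$ has the required properties for $r<1$ close to $1$.
\end{proof}

\noindent\textbf{Step One: redistributing the flux.}
On the cylinder $\T\times\R^d$ put $y=|x'|$ and
\[
Y(x)=A\im H\big(e^{2\pi\ii(x_1+\ii y)}\big)=A\im\sum_{k\geq1}h_ke^{2\pi k(\ii x_1-y)} .
\]
Since $d+1=2m$, the Fourier transform of $e^{-\mu|x'|}$ on $\R^d$ is $c_d\,\mu(\mu^2+|\xi'|^2)^{-m}$ with $c_d>0$. Taking $A=(-1)^{m+1}/c_d$, we obtain
\begin{equation}\label{eq:Y}
\Delta^mY=\rho'(x_1)\,\delta_0(x'),\qquad|Y|\leq C\tau,\qquad\|Y\|_{H^{d/2}}^2\leq C\sum|h_k|^2\leq C\tau c .
\end{equation}

Let $G=\sum_{l=1}^dy^l\big|\partial_1^l\big(H(e^{2\pi\ii(x_1+\ii y)})\big)\big|$. Then $|\nabla^kY|\leq Cy^{-k}G$ for $1\leq k\leq d$. Lemma \ref{lem:inner} and Cauchy's estimates give $G\leq C\epsilon$. Parseval's identity gives $\int_\T\int_0^\infty G^2\,\frac{dy}y\,dx_1\leq C\tau c$. Since every term of $\N$ has at least three factors,
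\begin{equation}\label{eq:NY}
\|\N(Y)\|_{L^1}\leq C\epsilon\int_\T\int_0^\infty y^{-d}G^2\,y^{d-1}\,dy\,dx_1\leq C\epsilon\tau c .
\end{equation}
We fix $\epsilon$ so that the right side is at most $\kappa c$. Since $H$ is holomorphic across the circle, we also have $|\nabla^kY|\leq C_Hy^{1-k}e^{-y}$ for $1\leq k\leq d$. So these derivatives are weak derivatives across the axis, and $\tn Y<\infty$.

\medskip\noindent\textbf{Step Two: a periodic profile.}
Choose $b\in C_c^\infty(\R^d)$ with $b\geq0$, $\int b=1$, and $b\geq\frac12$ on $[-\frac12,\frac12]^d$. For a large integer $K$ put $b_K(x')=K^db(Kx')$, and let $Y_K=b_K*Y$, the convolution being in $x'$. Then $Y_K$ is smooth, $\tn{Y_K-Y}\to0$, and $\Delta^mY_K=\partial_1(\rho b_K)$.

Let $\mathcal I$ be the set of $i\in\mathbb Z/K\mathbb Z$ such that $\rho>\tau$ on $[\frac{i-1/2}K,\frac{i+1/2}K]$. Then $\#\mathcal I/K\to|\{\rho>\tau\}|$. Also $\#\mathcal I/K\leq c/\tau$, because $\rho\geq0$ has mean $c$. Put
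\[
\Psi_K=\sum_{i\in\mathcal I}\psi(Kx-ie_1),\qquad\sigma_K=K^d\sum_{i\in\mathcal I}\sigma(Kx-ie_1).
\]
By scaling, $\tn{\Psi_K}$ is bounded, $\|\Psi_K\|^2_{H^{d/2}}\leq C_a\#\mathcal I/K$, and
\[
F(\Psi_K)=\partial_1\sigma_K,\qquad\int\sigma_K=\int\Omega_1(\Psi_K)=-\gamma\,\#\mathcal I/K .
\]
Our choices of $\tau$, $b$ and $\mathcal I$ give $\rho b_K+\sigma_K\geq0$. Define
\[
W=Y_K+\Psi_K,\qquad R=(\rho b_K+\sigma_K)e_1+\N(W)-\N(\Psi_K).
\]
Since $|\supp\Psi_K|\to0$, we have $\tn{Y_K}_{\supp\Psi_K}\to0$. So $\N(W)-\N(\Psi_K)\to\N(Y)$ in $L^1$, by \eqref{eq:add}. Together with Lemma \ref{lem:inner} and \eqref{eq:NY}, this yields
\[
\limsup_{K\to\infty}\|R\|_{L^1}\leq c-\frac{\gamma c}{32\tau}+\kappa c=(1-3\kappa)c .
\]
Fix $K$ large. If $\psi,\sigma$ were chosen small enough, then by \eqref{eq:Y},
\begin{equation}\label{eq:W}
\|R\|_{L^1}\leq(1-2\kappa)c,\qquad|W|\leq C\tau+\|\psi\|_{L^\infty}\leq a,\qquad\|W\|^2_{H^{d/2}}\leq C_ac .
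\end{equation}
The functions $W,R$ and all their derivatives decay exponentially in $x'$. The field
\[
X=\Omega(W)-R=\big(\nabla\Delta^{m-1}Y_K-\rho b_Ke_1\big)+\big(\Omega(\Psi_K)-\sigma_Ke_1\big)
\]
is divergence free, and $\int_{\T\times\R^d}X_1=-c$. Hence
\begin{equation}\label{eq:flux}
\int_{\R^d}X_1(x_1,x')\,dx'=-c\quad\text{for every }x_1 .
\end{equation}

\medskip\noindent\textbf{Step Three: cutting off.}
Regard $W,R,X$ as functions on $\R^n$, periodic in $x_1$. For a large integer $L$, choose $\beta\in C_c^\infty((0,L),[0,1])$ equal to $1$ on $[1,L-1]$, with derivatives bounded independently of $L$. Let $\chi$ be a cutoff function on $\R^d$ equal to $1$ near the origin. Put
\[
W_L(x)=\beta(x_1)\chi(x'/\sqrt L)W(x),\qquad w(x)=W_L(Lx/\ell).
\]
The supports of $w$ shrink to the segment as $L\to\infty$. Moreover $|w|\leq a$, and $\tn w$ is bounded.

For all functions $W$ on the cylinder, $\|W_L\|^2_{H^s(\R^n)}\leq CL\|W\|^2_{H^s(\T\times\R^d)}$ holds for $s=0$ and $s=d$, and hence for $s=d/2$ by interpolation. Since $n-d=1$, we get
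\[
\|w\|^2_{H^{d/2}}\leq C\frac\ell L\|W_L\|^2_{H^{d/2}}\leq C_ac\ell .
\]

By the exponential decay, $\|\Omega(W_L)-\beta\Omega(W)\|_{L^1}=O(1)$ as $L\to\infty$. Uniformly for $1$-Lipschitz functions $\phi$ on $\R^n$, we therefore have
\begin{align*}
\langle F(W_L),\phi\rangle&=-\int\beta R\cdot\nabla\phi+\int\beta'X_1\phi+O(1)\\
&\leq L\|R\|_{L^1(\T\times\R^d)}-c\,\phi(0)+c\,\phi(Le_1)+O(1).
\end{align*}
In the second line we replaced $\phi$ by $\phi(0)$ and $\phi(Le_1)$ on the two slabs carrying $\beta'$, and used \eqref{eq:flux}. Since $F$ has order $2m=n$, rescaling and \eqref{eq:W} give
\[
\|F(w)+c(\delta_p-\delta_q)\|_*\leq(1-2\kappa)c\ell+O(1/L).
\]
This proves \eqref{eq:goal}, and with it Proposition \ref{prop:dipole}.\qed

\end{document}
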